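\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}^{P}}
\newcommand{\CY}{\mathcal{CY}}
\newcommand{\CYbar}{\overline{\mathcal{CY}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the completion theorem]{A short proof of the completion theorem for moduli of polarized Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
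We give a short proof of Y.~Zhang's theorem that the Gromov-Hausdorff completion of the moduli space of polarized Calabi-Yau manifolds is parameterized by an increasing union of quasi-projective varieties. Like the original proof, it starts from the theorems of Viehweg and Donaldson-Sun. It needs no pluripotential theory, no estimates for degenerating Monge-Amp\`ere equations, and no earlier convergence theorem for degenerations. It also shows that the parameterization is continuous and proper.
\end{abstract}
\maketitle

\section{Introduction}
By a Calabi-Yau manifold we mean a complex projective manifold which is simply connected and has trivial canonical bundle. By a Calabi-Yau variety we mean a normal projective Gorenstein variety $X$ with canonical singularities whose dualizing sheaf $\varpi_X$ is trivial. A polarization is an ample line bundle. Fix a polynomial $P$ of degree $n$, and write $\M^P$ for the coarse moduli space of polarized Calabi-Yau manifolds $(X,L)$ with $\chi(X,L^\mu)=P(\mu)$. It is quasi-projective \cite{Vie}. By the Bogomolov-Tian-Todorov theorem \cite{Ti,Tod} it is an orbifold, and in particular it is normal.

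Let $\M et$ be the space of isometry classes of compact metric spaces, with the Gromov-Hausdorff distance. Yau's theorem \cite{Ya} provides exactly one Ricci-flat K\"ahler metric $\omega\in c_1(L)$, and so defines a map
$$\CY:\M^P\rightarrow \M et,\qquad [X,L]\mapsto (X,\omega),$$
which is continuous by the implicit function theorem. We are concerned with the closure $\overline{\CY(\M^P)}$ of its image.

The algebraic counterpart of passing to this closure is a degeneration of polarized Calabi-Yau manifolds $(\pi_\Delta:\X\rightarrow\Delta,\cL)$. This is a flat proper family over a disc, with a relatively ample line bundle, whose fibers $X_t$ over $\Delta^*=\Delta\setminus\{0\}$ are Calabi-Yau manifolds. The two are related by the following result of Zhang \cite[Theorem 1.1]{Zh1}. Our aim is to give a simpler proof of it.

\begin{theorem}\label{main}
There exist a Hausdorff space $\Mbar$ and a surjective map
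$$\CYbar:\Mbar\rightarrow\overline{\CY(\M^P)}$$
with the following properties.
\begin{itemize}
\item[i)] $\Mbar$ contains $\M^P$ as a dense open subset, on which $\CYbar=\CY$.
\item[ii)] Every $\CYbar(p)$ is homeomorphic to a Calabi-Yau variety.
\item[iii)] $\Mbar$ is the union of a chain
$$\M^P\subset\M_{m(1)}\subset\M_{m(2)}\subset\cdots,\qquad m(l)\in\mathbb N,$$
of quasi-projective varieties $\M_{m(l)}$ with ample line bundles $\lambda_{m(l)}$.
\item[iv)] Consider a degeneration $(\pi_\Delta:\X\rightarrow\Delta,\cL)$ whose central fiber $X_0$ is a Calabi-Yau variety. Suppose that, for some $k\in\mathbb N$ and all $t\in\Delta^*$, we have $\cL|_{X_t}\cong L_t^k$ with $[X_t,L_t]\in\M^P$. Then for $l\gg1$ the map $t\mapsto[X_t,L_t]$ extends to a unique morphism $\rho:\Delta\rightarrow\M_{m(l)}$. The space $\CYbar(\rho(t))$ is homeomorphic to $X_t$ for all $t\in\Delta$, and it converges to $\CYbar(\rho(0))$ in $\M et$ as $t\rightarrow0$. Moreover $\rho^*\lambda_{m(l)}=\pi_{\Delta,*}\varpi_{\X/\Delta}^{\nu(l)}$ for some $\nu(l)\in\mathbb N$.
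\end{itemize}
In addition, $\CYbar$ is continuous and proper, and each $\M_{m(l)}$ is normal and open in $\Mbar$.
\end{theorem}

The last sentence is not in \cite[Theorem 1.1]{Zh1}, and comes out of the proof.

The statement includes the quasi-projectivity of $\M^P$, due to Viehweg \cite{Vie}, and the algebraicity of non-collapsed limits, due to Donaldson and Sun \cite{DS}. We use these two works in the same form as \cite{Zh1} does. The remaining problem is to match them. One must show that every algebraic limit is a metric limit, and that the metric limit does not depend on the approximating sequence.

In \cite{Zh1} this is done by analysis on a degeneration. The central fiber receives a singular Ricci-flat metric from \cite{EGZ}. Uniform Monge-Amp\`ere estimates give smooth convergence to it on the regular locus \cite{RuZ,RZ1}, and \cite{RZ2} improves this to Gromov-Hausdorff convergence. A comparison of $L^2$-orthonormal bases then identifies the Donaldson-Sun limit with the central fiber. The later accounts known to us rely on the same convergence theorems \cite{Zh2,Zh3}. Odaka \cite[Section 2]{Od2} deduces from Birkar's boundedness theorem \cite{Bir} that one quasi-projective variety suffices, and refers to \cite{Zh1} for Gromov-Hausdorff continuity.

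We use none of the results in the previous paragraph. Instead we normalize Viehweg's moduli spaces and argue by topology, in three steps.
\begin{itemize}
\item[a)] By Zariski's main theorem, each normalized space is open in the next. Thus their union $\Mbar$ is a normal Hausdorff complex space.
\item[b)] If a sequence of bounded diameter tends to $p\in\Mbar$, its Donaldson-Sun limit is the variety represented by $p$, because limits in $\Mbar$ are unique. The limit metric is unique by Stokes' theorem.
\item[c)] By normality, $\M^P$ is locally connected at $p$. The intermediate value theorem and b) then show that the diameter is bounded near $p$ once it is bounded along one sequence tending to $p$.
\end{itemize}
The only estimate needed is therefore a diameter bound along one curve. We prove it, together with the separatedness required by Viehweg's theorem, from a single observation on the poles of a holomorphic volume form.

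Several ingredients have precedents. The diameter bound is due to Rong and Zhang, with an appendix by Gross \cite{RZ1}. Our proof is a variant of the argument in \cite{To,RZ1,LT}, with the Poincar\'e inequality in place of \cite[Lemma 1.3]{DPS}. Separatedness is due to Boucksom \cite{Bo} and Odaka \cite{Od1}, and we give the usual discrepancy argument, in the manner of \cite{MM}. The uniqueness of the singular metric is contained in \cite{EGZ}, and we obtain it by a standard parabolicity argument. Intermediate value arguments like c) appear for K\"ahler-Einstein Fano varieties in \cite{LWX,SSY}. The relevance of \cite{LWX} to one-parameter Calabi-Yau degenerations is noted in \cite[Section 3]{Zh3}.

Section 2 contains the facts about Ricci-flat metrics, and Section 3 constructs the varieties $\M_m$. Theorem \ref{main} is proved in Section 4. Section 5 compares our spaces with those of \cite{Zh1}.

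Schemes are separated and of finite type over $\mathbb C$, and points are closed. Topological terms refer to the analytic topology unless we speak of subschemes or say Zariski. Since $\M^P$ may be disconnected, a moduli variety may have finitely many components. Morphisms from $\Delta$ are holomorphic.

\section{Ricci-flat metrics and their limits}
We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\overline\partial$, and $|\Omega|^2=(\sqrt{-1})^{n^2}\Omega\wedge\overline\Omega$ for an $(n,0)$-form $\Omega$.

\subsection{Uniqueness of singular metrics}
Let $(X,A)$ be a polarized Calabi-Yau variety, $\Omega$ a generator of $\varpi_X$, and $h_0$ a continuous Hermitian metric on $A$. A K\"ahler form $\omega$ on $X_{reg}$ is called a \emph{singular Ricci-flat metric} for $(X,A)$ if
\begin{itemize}
\item $\omega^n$ is a constant multiple of $|\Omega|^2$, and
\item $\omega$ is the first Chern form of a smooth Hermitian metric $h$ on $A|_{X_{reg}}$ with $\log(h/h_0)$ bounded.
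\end{itemize}
For an integer $r\geq1$, this is equivalent to $r\omega$ being such a metric for $(X,A^r)$. The volume of $\omega$ is finite, since $\Omega$ extends holomorphically to a resolution of $X$.

\begin{lemma}\label{unique}
There is at most one singular Ricci-flat metric for $(X,A)$.
\end{lemma}

\begin{proof}
Let $\omega$ and $\omega'=\omega+dd^cu$ be two of them, with $u$ smooth and bounded on $X_{reg}$. The ratio of their volume forms is constant, so by symmetry we may assume $\omega'^n\geq\omega^n$. Put $\Delta_\omega=\tr_\omega dd^c$. The arithmetic-geometric mean inequality gives $\Delta_\omega u=\tr_\omega\omega'-n\geq0$. Hence $\Delta_\omega e^u\geq0$, with strict inequality wherever $du\neq0$.

Choose $r\geq1$ and a nonzero section $s$ of $A^r$ vanishing on the singular locus. On $U=\{s\neq0\}$, the function $\psi=\frac1r\log|s|^2_{h^r}$ satisfies $\Delta_\omega\psi=-n$, and it tends to $-\infty$ at $X\setminus U$. So for $\varepsilon>0$ the sets $K_a=\{e^u+\varepsilon\psi\geq a\}\subset U$ are compact. If $a$ is a regular value, the outward normal derivative of $e^u+\varepsilon\psi$ on $\partial K_a$ is negative. Stokes' theorem gives
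$$\int_{K_a}\Delta_\omega e^u\,\omega^n\leq-\varepsilon\int_{K_a}\Delta_\omega\psi\,\omega^n\leq n\varepsilon\int_{X_{reg}}\omega^n.$$
Let $a\rightarrow-\infty$ through regular values, and then let $\varepsilon\rightarrow0$. We get $\Delta_\omega e^u=0$ on the dense set $U$. Thus $du=0$ and $\omega'=\omega$.
\end{proof}

\subsection{Limits of bounded diameter}
We quote the theorem of Donaldson and Sun in the Ricci-flat case.

\begin{theorem}[{\cite[Theorem 1.2 and Section 4]{DS}}]\label{DS}
Let $[X_j,L_j]\in\M^P$ be a sequence whose Ricci-flat metrics $\omega_j\in c_1(L_j)$ have bounded diameter. After passing to a subsequence, there are an integer $m\geq1$, embeddings $X_j\subset\mathbb{CP}^N$ by the complete linear systems $|L_j^m|$, and a Calabi-Yau variety $W\subset\mathbb{CP}^N$ such that:
\begin{itemize}
\item[i)] $X_j\rightarrow W$ in the Hilbert scheme;
\item[ii)] $(X_j,\omega_j)$ converges in $\M et$ to a space $Y$ homeomorphic to $W$;
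\item[iii)] $Y$ is the metric completion of $(W_{reg},\frac1m\omega)$, where $\omega$ is a singular Ricci-flat metric for $(W,\cO_W(1))$.
\end{itemize}
\end{theorem}

We indicate how this form, which is also the one quoted in \cite{Zh1}, is read off from \cite{DS}. The volume is fixed, so the non-collapsing hypothesis follows from the Bishop-Gromov inequality. By \cite[Section 4]{DS} the regular set of $Y$ is $W_{reg}$, and $\omega$ is the smooth limit of $m\omega_j$ there. Its potential relative to the Fubini-Study form is bounded, by the two-sided bounds on the Bergman function \cite[Theorem 1.1 and Proposition 2.1]{DS}. Parallel holomorphic volume forms of unit length subconverge to such a form on $W_{reg}$. This form trivializes $\varpi_W$ and gives the equation for $\omega^n$. As $W$ is log terminal \cite[Proposition 4.15]{DS}, it is then Gorenstein and canonical. Finally, $Y$ is the completion of its regular set by \cite[Section 3]{CC}.

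\subsection{Families over a curve}
Let $\pi:\X\rightarrow S$ be a flat projective family of Calabi-Yau varieties over a smooth algebraic curve, and let $t$ be a local parameter at $0\in S$. We shrink $S$ around $0$ whenever convenient. The total space is normal and Gorenstein. Since $\varpi_\X$ is trivial on every fiber, we may assume that it has a generator $\Theta$.

\begin{lemma}\label{pole}
On any resolution of $\X$, the form $\Theta/t$ has a simple pole along the strict transform $\tilde X_0$ of $X_0$, and no other pole near the fiber over $0$.
\end{lemma}

\begin{proof}
The Cartier divisor $X_0$ is normal and has canonical singularities. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(\X,X_0)$ is purely log terminal near $X_0$, i.e.\ exceptional divisors have discrepancy $>-1$. Since $\Theta/t$ generates $\varpi_\X(X_0)$, these discrepancies are its orders of vanishing. They are integers, so they are nonnegative.
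\end{proof}

\begin{lemma}\label{diameter}
Suppose also that $\X\subset\mathbb{CP}^N\times S$ and that $X_t$ is smooth for $t\neq0$. Then the Ricci-flat metrics $\omega_t\in c_1(\cO_{X_t}(1))$ have bounded diameter as $t\rightarrow0$.
\end{lemma}

\begin{proof}
Below, $c$ and $C$ denote positive constants independent of the small parameter $t\neq0$. Write $\Theta=dt\wedge\Omega_t$ along $X_t$. Since $\omega_t$ is Ricci-flat, its normalized volume measure is
$$\mu_t=|\Omega_t|^2\Big/\int_{X_t}|\Omega_t|^2 .$$

We first bound the denominator. Take a resolution of $\X$ which is an isomorphism away from $X_0$ and whose central fiber has simple normal crossing support. Cover this fiber by finitely many relatively compact coordinate polydiscs in which $t=z_0^{b_0}\cdots z_n^{b_n}$ with $b_0\geq1$, and in which $\tilde X_0$ is either absent or equal to $\{z_0=0\}$. By Lemma \ref{pole},
$$\frac{\Theta}{t}=g\,\frac{dz_0}{z_0}\wedge dz_1\wedge\cdots\wedge dz_n=\frac{g}{b_0}\,\frac{dt}{t}\wedge dz_1\wedge\cdots\wedge dz_n$$
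with $g$ holomorphic and bounded. On the part of $X_t$ in the polydisc we thus have $\Omega_t=b_0^{-1}g\,dz_1\wedge\cdots\wedge dz_n$, and the map $(z_1,\dots,z_n)$ is at most $b_0$-to-one. The polydiscs cover $X_t$ for small $t$, so $\int_{X_t}|\Omega_t|^2\leq C$.

At a smooth point of $X_0$ the map $\pi$ is a submersion. Coordinates $(t,z)$ there place a fixed small ball $B\subset\mathbb C^n$ in every nearby $X_t$. Let $\omega_E$ be the Euclidean form on $B$, and $dV$ the Lebesgue measure scaled to have mass one. By the bound just proved, $\mu_t\geq c\,dV$ on $B$. Also $\omega_E\leq C\omega_{FS}|_{X_t}$ on $B$.

Fix $x\in X_t$, let $f=d_{\omega_t}(x,\cdot)$, and put $a=a(x)=\int_Bf\,dV$. As $f$ is $1$-Lipschitz for $\omega_t$, we have $|df|^2_{\omega_E}\leq C\tr_{\omega_E}\omega_t$ almost everywhere on $B$. Therefore
$$\int_B|df|^2_{\omega_E}\,dV\leq C\int_B\omega_t\wedge\omega_E^{n-1}\leq C\int_{X_t}\omega_t\wedge\omega_{FS}^{n-1}\leq C.$$
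By the Euclidean Poincar\'e inequality and Chebyshev's inequality, there is an $R>0$, independent of $t$ and $x$, such that $|f-a|<R$ on at least half of $B$. If $a>R$, the Bishop-Gromov inequality for balls centered at $x$ yields
$$\frac c2\leq\mu_t\{a-R<f<a+R\}\leq1-\Big(\frac{a-R}{a+R}\Big)^{2n}\leq\frac{4nR}{a+R}.$$
So $a(x)\leq C$ in all cases. Averaging the triangle inequality over $B$, we obtain $d_{\omega_t}(x,y)\leq a(x)+a(y)\leq2C$ for all $x,y\in X_t$.
\end{proof}

\section{Normal quasi-projective moduli spaces}

\subsection{Moduli of Calabi-Yau varieties}
For $m\geq1$, let $\mathfrak M_m$ be the class of pairs $(X,A)$ in which $X$ is a Calabi-Yau variety and $A$ is very ample with $\chi(X,A^\mu)=P(m\mu)$. Its moduli functor consists of the flat projective polarized families with all fibers in $\mathfrak M_m$, the polarization being taken up to line bundles from the base.

By Kawamata-Viehweg vanishing, the positive powers of $A$ have no higher cohomology. So $|A|$ embeds $X$ in $\mathbb{CP}^N$ with $N=P(m)-1$, and the functor is bounded. It is called \emph{open} if, in any flat projective polarized family, the fibers in $\mathfrak M_m$ are those over a Zariski open set. In that case these embedded varieties form an open subscheme $\cH_m$ of the Hilbert scheme, with universal family $\pi_\cH:\mathcal U\rightarrow\cH_m$. The functor is called \emph{separated} if, for two of its families over a germ of a smooth curve $(S,0)$, every isomorphism over $S\setminus\{0\}$ extends over $S$.

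Viehweg's theorem applies to bounded, open and separated functors of polarized varieties with canonical singularities and semi-ample dualizing sheaf. In our case it reads as follows.

\begin{theorem}[{\cite[Theorem 8.23, with Theorem 7.20 and Corollary 7.22]{Vie}}]\label{Vie}
If $\mathfrak M_m$ is open and separated, then it has a quasi-projective coarse moduli scheme, namely the geometric quotient
$$\cQ:\cH_m\rightarrow\V_m=\cH_m/SL(N+1).$$
There are an ample line bundle $\lambda$ on $\V_m$ and an integer $\nu\geq1$ such that $\cQ^*\lambda=\pi_{\cH,*}\varpi^\nu_{\mathcal U/\cH_m}$, and this direct image commutes with base change.
\end{theorem}

\begin{lemma}\label{functor}
$\mathfrak M_m$ is open and separated.
\end{lemma}

\begin{proof}
Let $(\X\rightarrow T,\cL)$ be a flat projective polarized family whose fiber over $0$ is in $\mathfrak M_m$. We may take $T$ reduced. Being integral, normal and Gorenstein is a Zariski open condition on the fibers, and so is having rational singularities \cite{El}. A Gorenstein singularity is rational exactly when it is canonical \cite[Corollary 5.24]{KM}. In a flat projective family of varieties with rational singularities, the numbers $h^i(X_t,\cO_{X_t})$ are locally constant (\cite{DJ,Kov}, see \cite[Section 2.5]{Ko}). Thus $h^0(X_t,\varpi_{X_t})=h^n(X_t,\cO_{X_t})=1$ near $0$. By Grauert's theorem a generator of $\varpi_{X_0}$ extends to a section of $\varpi_{\X/T}$ over a Zariski neighborhood of $0$, and this section trivializes the nearby $\varpi_{X_t}$. The sections of $\cL|_{X_0}$ extend as well, since $H^1(X_0,\cL|_{X_0})=0$, and they embed the nearby fibers. This proves openness.

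Now let $(\X,\cL)$ and $(\X',\cL')$ be two families in $\mathfrak M_m$ over $(S,0)$, identified over $S\setminus\{0\}$. Take $\Theta$ and $\Theta'$ as in Section 2.3. The ratio $\Theta'/\Theta$ is constant on the fibers over $S\setminus\{0\}$, so it is a rational function on $S$. By symmetry we may assume that it is regular at $0$. On a common resolution, $\Theta'/t$ has a pole along $\tilde X_0'$, and hence so does $\Theta/t$. Lemma \ref{pole} gives $\tilde X_0'=\tilde X_0$. Thus $\X\dashrightarrow\X'$ is an isomorphism in codimension one. After multiplication by a power of $t$, the identification of $\cL$ with $\cL'$ has neither a zero nor a pole along $X_0$. By normality it then identifies $\bigoplus_\mu\pi_*\cL^\mu$ with $\bigoplus_\mu\pi'_*\cL'^\mu$. Taking Proj extends the isomorphism over $S$.
\end{proof}

\subsection{Normalized moduli spaces}
By Matsusaka's theorem \cite{Mat}, there is an $m_0$ such that $L^{m_0}$ is very ample for all $[X,L]\in\M^P$. Let $m$ be a multiple of $m_0$. Since $X$ is simply connected, $\mathrm{Pic}(X)$ is torsion free, and the pairs $(X,L)$ and $(X,L^m)$ have the same isomorphisms and the same deformations. The embedded pairs $(X,L^m)$ form an invariant open subscheme of $\cH_m$, whose quotient is $\M^P$ (cf.\ \cite[Section 7]{Vie}). We thus regard $\M^P$ as an open subscheme of $\V_m$.

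Define $\M_m$ to be the \emph{normalization} of the reduced Zariski closure of $\M^P$ in $\V_m$, and let
$$q_m:\M_m\rightarrow\V_m$$
be the natural finite morphism. Then $\M_m$ is quasi-projective, and $\lambda_m=q_m^*\lambda$ is ample. Since $\M^P$ is normal, $q_m$ is an isomorphism over it. So $\M^P$ is a dense Zariski open subset of $\M_m$.

\begin{lemma}\label{open}
For every $r\geq1$, the identity of $\M^P$ extends to an open immersion $\M_m\rightarrow\M_{rm}$ which covers $[X,A]\mapsto[X,A^r]$.
\end{lemma}

\begin{proof}
Taking the $r$-th power of the polarization is a transformation of moduli functors. It induces a morphism $\V_m\rightarrow\V_{rm}$ which is the identity on $\M^P$. The fibers are finite, because the $r$-torsion subgroup of $\mathrm{Pic}(X)$ is the finite group $H^1(X,\mathbb Z/r)$. Passing to normalized closures, we obtain a quasi-finite morphism $\M_m\rightarrow\M_{rm}$. The components of both sides correspond to those of $\M^P$, and the morphism is birational on each. By Zariski's main theorem, a quasi-finite birational morphism to a normal variety is an open immersion.
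\end{proof}

\section{Proof of Theorem \ref{main}}
Put $m(l)=m_0\cdot l!$, and glue along the open immersions of Lemma \ref{open} to form
$$\Mbar=\bigcup_{l\geq1}\M_{m(l)}.$$
Any two points lie in one of the open Hausdorff subsets $\M_{m(l)}$, so $\Mbar$ is Hausdorff. It is a second countable normal complex space, and in particular it is metrizable. The complement of $\M^P$ is a nowhere dense closed analytic subset.

For $p\in\M_m$ with $m=m(l)$, write $q_m(p)=[X_p,A]$. If $(X_p,A)$ has a singular Ricci-flat metric $\omega$, we say that $Y_p$ is defined, and we set
$$Y_p=\text{the metric completion of }\big(X_{p,reg},\tfrac1m\omega\big).$$
By Lemmas \ref{unique} and \ref{open}, both $X_p$ and $Y_p$ depend only on $p\in\Mbar$. On $\M^P$ we have $Y_p=\CY(p)$, and the function $\delta(p)=\diam\CY(p)$ is continuous.

\begin{lemma}\label{compact}
Let $p_j\in\M^P$ be a sequence with $\delta(p_j)$ bounded. Then a subsequence converges to a point $p\in\Mbar$ for which $Y_p$ is defined and homeomorphic to $X_p$, and $\CY(p_j)\rightarrow Y_p$ along this subsequence.
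\end{lemma}

\begin{proof}
Take a subsequence, $m$ and $W$ as in Theorem \ref{DS}. Choose $l$ such that $r=m(l)/m$ is an integer. By openness, the universal family over a Zariski neighborhood of $W$ in the Hilbert scheme, polarized by $\cO(r)$, has its fibers in $\mathfrak M_{m(l)}$. Its classifying morphism is continuous, so $p_j\rightarrow[W,\cO_W(r)]$ in $\V_{m(l)}$. Since $q_{m(l)}$ is proper, a further subsequence converges in $\M_{m(l)}$ to a point $p$ over $[W,\cO_W(r)]$. The remaining claims are ii) and iii) of Theorem \ref{DS}.
\end{proof}

\begin{lemma}\label{limit}
For every $p\in\Mbar$, the space $Y_p$ is defined and homeomorphic to $X_p$. Moreover $\CY(p_j)\rightarrow Y_p$ for every sequence $p_j\in\M^P$ tending to $p$.
\end{lemma}

\begin{proof}
\emph{Step 1: the conclusions hold for any sequence $p_j\rightarrow p$ with $\delta(p_j)$ bounded.} Apply Lemma \ref{compact} to an arbitrary subsequence. The point that it produces must be $p$, because $\Mbar$ is Hausdorff. So $Y_p$ is defined and homeomorphic to $X_p$, and every subsequence of $\CY(p_j)$ has a further subsequence converging to $Y_p$.

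\emph{Step 2: one such sequence exists.} We may assume $p\in\M_m\setminus\M^P$, where $m=m(l)$. The quotient map $\cQ$ is surjective and open, and hence so is its base change
$$Z=\cH_m\times_{\V_m}\M_m\rightarrow\M_m.$$
The preimage $Z^o$ of $\M^P$ is therefore a dense Zariski open subset of $Z$. Choose an irreducible curve in $Z$ which meets $Z^o$ and passes through a point over $p$. After normalizing and shrinking it, we have a smooth pointed curve $(S,0)\rightarrow Z$ with $0$ lying over $p$ and $S\setminus\{0\}$ mapping into $Z^o$. Apply Lemma \ref{diameter} to the pull-back of $\mathcal U$ to $S$. It shows that the image in $\M^P$ of any sequence in $S\setminus\{0\}$ tending to $0$ is as required.

\emph{Step 3: $\delta$ is bounded near $p$.} Let $D=\diam Y_p$, and let $U_1\supset U_2\supset\cdots$ be a basis of connected open neighborhoods of $p$. A nowhere dense analytic subset does not disconnect a connected normal complex space, so each $U_j\cap\M^P$ is connected. By Steps 1 and 2, each of these sets contains a point where $\delta<D+1$. Suppose that each also contains a point where $\delta>D+1$. Then there are $p_j\in U_j\cap\M^P$ with $\delta(p_j)=D+1$. Step 1 applies to this sequence and gives $\delta(p_j)\rightarrow D$, a contradiction.

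Hence $\delta\leq D+1$ on some $U_j\cap\M^P$, and Step 1 covers every sequence in $\M^P$ tending to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\CYbar(p)=Y_p$. By Lemma \ref{limit}, this map takes values in $\overline{\CY(\M^P)}$ and satisfies ii). Properties i) and iii) hold by construction. At every point, $\CYbar$ is the limit of its values on the dense set $\M^P$. Since the target is a metric space, it follows that $\CYbar$ is continuous.

If $Y=\lim\CY(p_j)$ is any point of $\overline{\CY(\M^P)}$, then $\delta(p_j)$ is bounded, and Lemma \ref{compact} gives $Y=Y_p$ for some $p$. So $\CYbar$ is surjective. Next let $p_j\in\Mbar$ be a sequence whose image lies in a compact set. By density and continuity, there are $p_j'\in\M^P$ with $\delta(p_j')$ bounded and $p_j'$ within $1/j$ of $p_j$, for a fixed metric on $\Mbar$. By Lemma \ref{compact}, $p_j$ has a convergent subsequence. So $\CYbar$ is proper.

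It remains to prove iv). For $l\gg1$, the integer $m=m(l)$ is divisible by $k$, and $\mathcal A=\cL^{m/k}$ is very ample on $X_0$. For $t\neq0$ we have $\mathcal A|_{X_t}\cong L_t^m$. The Hilbert polynomial is constant by flatness, so all fibers of $(\X,\mathcal A)$ lie in $\mathfrak M_m$. A frame of the vector bundle $\pi_{\Delta,*}\mathcal A$ gives a morphism $\phi:\Delta\rightarrow\cH_m$ with $\X\cong\phi^*\mathcal U$. The composite $\cQ\circ\phi$ sends $t\neq0$ to $[X_t,L_t]\in\M^P$. Since $\Delta$ is normal, and $q_m$ is finite and an isomorphism over $\M^P$, this composite lifts to a morphism $\rho:\Delta\rightarrow\M_m$. It is determined by its values on $\Delta^*$, as $\M_m$ is Hausdorff.

For all $t\in\Delta$ we have $X_{\rho(t)}\cong X_t$, so $\CYbar(\rho(t))$ is homeomorphic to $X_t$ by Lemma \ref{limit}. The convergence as $t\rightarrow0$ is the continuity of $\CYbar\circ\rho$. Finally, with $\nu=\nu(l)$ from Theorem \ref{Vie},
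\[\rho^*\lambda_m=\phi^*\cQ^*\lambda=\phi^*\pi_{\cH,*}\varpi^\nu_{\mathcal U/\cH_m}=\pi_{\Delta,*}\varpi^\nu_{\X/\Delta}.\qedhere\]
\end{proof}

\section{A remark on the normalization}
The varieties used in \cite{Zh1} are the closures $q_m(\M_m)$ of $\M^P$ in $\V_m$, without normalization. The metric conclusions hold for them too. Indeed, $Y_p$ depends only on $q_m(p)$, and $q_m$ is a closed map, so $\CYbar$ descends to a continuous map on $q_m(\M_m)$. In particular, different branches of $\M^P$ which approach the same polarized Calabi-Yau variety have the same Gromov-Hausdorff limit.

\end{document}
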